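\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Rscr}{\mathcal{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\sub}{\mathrm{SUB}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\prove}{\par\noindent{\bf Proof}:\quad}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Below Three Halves for Low-Connectivity Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an approximation ratio smaller than $3/2$ for survivable network design with node types $1$ and $2$: find a shortest connected spanning multigraph in which a given set of vertices is $2$-edge-connected. For metric lengths the same ratio holds without parallel edges, and for vertex-connectivity. The best earlier guarantee known to us is $2$.

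The direct adaptation of Christofides' algorithm does not suffice: we show that its ratio is exactly $8/5$. We use instead a linear relaxation that has a variable for each component arising in Kruskal's algorithm, telling how much of a visit it receives from the $2$-connected part of the network. Our main lemma is that, at a suitable optimum, every such component has a single vertex that is visited as much as the whole component. The cost of attaching the other vertices then becomes a sum of vertex penalties, and two theorems of Alimi (2026) on the prize-collecting TSP lead to the ratio $3/2$.

Moreover, every ratio $\alpha\le 3/2$ for $2$-edge-connected spanning multigraphs, relative to the subtour relaxation, yields the ratio $4\alpha/(2\alpha+1)$ for our problem. With the algorithm of Karlin, Klein and Oveis Gharan this is strictly less than $3/2$.

\smallskip\noindent
{\footnotesize {\bf keywords}: survivable network design, approximation algorithm, $T$-join, minimum spanning tree, prize-collecting TSP}
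\end{abstract}

\section{Introduction}

A telephone company has to connect all its offices, the vertices of a graph $G=(V,E)$ with lengths $c:E\longrightarrow\mathbb{Q}_+$. Most offices can wait for the repair of a broken cable. Those of a given set $H\subseteq V$ cannot, and must stay in contact with one another whichever cable fails. The company may lay several cables along one edge, and it wants their total length to be as small as possible.

This is the survivable network design problem with node types $1$ and $2$. We call it the {\em low-connectivity problem}. Its variants, with or without parallel edges, and with failures of edges or of vertices, were studied for the design of fiber networks by Monma and Shallcross \cite{MS89}, and from the polyhedral side by Gr\"otschel, Monma and Stoer \cite{GMS92}.

The two extreme cases are classical. For $|H|\le 1$ we ask for a minimum spanning tree. For $H=V$ we ask for a shortest $2$-edge-connected spanning multigraph. In the latter case the algorithm of Christofides and Serdyukov \cite{Chr76,Ser78} has ratio $3/2$ \cite{Wol80,FJ82}, and this was first improved by Karlin, Klein and Oveis Gharan \cite{KKO22,KKO23}.

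Between these extremes a solution consists of a $2$-edge-connected {\em core} containing $H$, with trees hanging from it. The new difficulty is to decide which vertices outside $H$ belong to the core. A vertex that lies on the way of the core is connected for free, while a vertex off the way should be reached by one edge and not by two. Worst-case bounds for heuristics based on trees and matchings were given by Goemans and Bertsimas \cite{GB93} and by Balakrishnan, Magnanti and Mirchandani \cite{BMM04}. The best ratio for arbitrary $H$ that we are aware of is $2$, which is also a special case of Jain's theorem \cite{Jai01}.

\medskip
We show that the guarantee of Christofides holds for arbitrary $H$, and that improvements on it for $H=V$, relative to the subtour relaxation, carry over as well. The latter gain is tiny at present, but at least a quarter of any such future gain will be inherited.

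The rounding uses two theorems from Alimi's recent work on the prize-collecting TSP \cite{Ali26}, quoted below. In that problem each vertex has its own penalty for being left out of the tour. Here the price of leaving a vertex out of the core depends on which other vertices are in it. Our contribution is a relaxation for which this dependence can be removed at no cost (Lemma~\ref{lem:leader}), and the analysis built on it.

\section{Notation, Terminology and Preliminaries}\label{sec:prel}

For $S\subseteq V$, the cut $\delta(S)$ consists of the edges between $S$ and $V\setminus S$. For a vector $x$ and a set $A$ of its coordinates, $x(A)$ is the sum of these coordinates. If $F$ is a multiset of edges, then $\chi_F$ is its multiplicity vector, $c(F):=c^\top\chi_F$, $V(F)$ is the set of its endpoints, and $\odd(F)$ is the set of its vertices of odd degree. The sum of multisets adds multiplicities.

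\medskip\noindent
{\bf Networks}: A {\em network} for $(G,H,c)$ is a multiset $N$ of edges such that $(V,N)$ is connected and contains two edge-disjoint paths between any two vertices of $H$. The minimum length of a network is denoted by $\opt$.

An edge of a network can be replaced by a path between its endpoints. So we may pass to the metric completion, and we assume that {\em $G$ is complete and $c$ is integral and satisfies the triangle inequality}. We also assume $|H|\ge 2$ and $|V|\ge 3$, and we fix a {\em root} $r\in H$.

For $H\subseteq U\subseteq V$, an {\em attachment} of $U$ is an edge set containing a path from each vertex to $U$. Let $\kappa(U)$ be the minimum length of an attachment. It is the length of a minimum spanning tree of the graph $G/U$ obtained by contracting $U$.

In a network, $H$ lies in one $2$-edge-connected component. If $U$ is the vertex set of this component, then the network is the sum of a $2$-edge-connected multigraph $(U,X)$, its {\em core}, and of a multiset $Z$ containing an attachment of $U$. Conversely, every such sum is a network.

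\medskip\noindent
{\bf Clusters}: Run Kruskal's algorithm on $(G,c)$, one edge at a time, and let $M$ be the resulting minimum spanning tree. A {\em cluster} is a vertex set that is disjoint from $H$ and is a component at some moment of this run. The clusters form a laminar family $\Kscr$ with $|\Kscr|\le 2|V|$, and $\{v\}\in\Kscr$ for all $v\notin H$.

For $W\in\Kscr$ let $t^-(W)$ be the length of the edge that creates $W$, with $t^-(W):=0$ for singletons. Let $t^+(W)$ be the length of the edge that merges $W$ into a larger component. The {\em price} of $W$ is
\[p_W:=t^+(W)-t^-(W)\ge 0 .\]
We recall two standard properties of these numbers.

\begin{lemma}\label{lem:kruskal}
{\rm (a)} If $H\subseteq U\subseteq V$, then $\kappa(U)=\sum_{W\in\Kscr,\,W\cap U=\emptyset}p_W$.

\smallskip\noindent
{\rm (b)} For every edge $e$ we have $\sum_{W\in\Kscr,\,e\in\delta(W)}p_W\le 2c(e)$. Equality holds if $e\in M$ and some cluster contains both endpoints of $e$.
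\end{lemma}

\prove (a) Let $t\ge 0$. The number of edges longer than $t$ in a minimum spanning tree of $G/U$ is the number of components of $(V,\{e:c(e)\le t\})$ that are disjoint from $U$. These components are the clusters $W$ with $W\cap U=\emptyset$ and $t^-(W)\le t<t^+(W)$. Now integrate over $t$.

(b) Let $e=vw$. The clusters containing $v$ but not $w$, if there are any, are the first few components $\{v\}=W_1\subset\dots\subset W_j$ to which $v$ belongs during the run. Their prices add up to $t^+(W_j)$. This is the minimum length of an edge in $\delta(W_j)$, so it is at most $c(e)$. If $e\in M$ lies inside a cluster, then $e$ merges two clusters, and $W_j$ is one of them, so $t^+(W_j)=c(e)$. The same holds with $v$ and $w$ exchanged.
\qed

\noindent
{\bf Linear Relaxation}: We use variables $x(e)\ge 0$ $(e\in E)$ for the core, and $0\le h_W\le 1$ $(W\in\Kscr)$ for the event that the core meets $W$. Let $\lp$ be the minimum of
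\begin{equation}\label{eq:obj}
c^\top x+\sum_{W\in\Kscr}p_W(1-h_W)
\end{equation}
subject to
\begin{align}
x(\delta(S))&\ge 2 &&\text{for all } S\subseteq V\setminus\{r\} \text{ with } S\cap H\ne\emptyset,\label{eq:H}\\
x(\delta(S))&\ge 2h_W &&\text{for all } W\in\Kscr \text{ and } W\subseteq S\subseteq V\setminus\{r\}.\label{eq:W}
\end{align}
The constraints can be separated by minimum cut computations, so the program can be solved in polynomial time \cite{GLS88}.

\medskip\noindent
{\bf Fact}: $\lp\le\opt$.

\medskip
To see this, take a shortest network, with core $(U,X)$. Put $x:=\chi_X$, and let $h_W$ be $1$ if $W$ meets $U$ and $0$ otherwise. This solution is feasible, and by Lemma~\ref{lem:kruskal}(a) its value is $c(X)+\kappa(U)\le\opt$.

For $H=V$ there are no clusters, and the minimum becomes
\[\sub:=\min\{c^\top x:\ x\ge 0,\ x(\delta(S))\ge 2\text{ for all }\emptyset\ne S\subsetneq V\}.\]
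In a metric this is the value of the subtour relaxation of the TSP, since the degree equations do not change the optimum \cite{GB93}. An {\em $\alpha$-subroutine} is a polynomial algorithm that finds, for every metric, a $2$-edge-connected spanning multigraph of length at most $\alpha\cdot\sub$. Here $\alpha$ is a rational constant, $1\le\alpha\le 3/2$. The deterministic algorithm of Karlin, Klein and Oveis Gharan \cite{KKO23} is one with $\alpha=3/2-10^{-36}$, and it returns a Hamiltonian circuit.

\medskip\noindent
{\bf Joins}: For $T\subseteq V$ of even size, a {\em $T$-join} is an edge set $J$ with $\odd(J)=T$. A {\em fractional $T$-join} is a vector $z\in\mathbb{R}_+^E$ with $z(\delta(S))\ge 1$ whenever $|S\cap T|$ is odd. By a theorem of Edmonds and Johnson \cite{EJ73}, a shortest $T$-join has length at most $c^\top z$ for every such $z$.

Call $(x,y)\in\mathbb{R}_+^E\times[0,1]^V$ a {\em fractional core} if $y_r=1$ and
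\[x(\delta(S))\ge 2y_v\qquad\text{for all } v\in S\subseteq V\setminus\{r\}.\]
These are the constraints of the usual relaxation of the prize-collecting TSP. We use the next two theorems as black boxes. The first is proved with the primal-dual method of Goemans and Williamson \cite{GW95}.

\begin{theorem}[{Alimi \cite[Lemma 2.1]{Ali26}}]\label{thm:tree}
Given budgets $\beta\in\mathbb{Q}_+^V$ with $\beta_r=0$, one can find in polynomial time a tree $(K,B)$ with $r\in K$ that has the following property. For every fractional core $(x,y)$ there is $u\in\mathbb{R}_+^E$ such that $x/2+u$ is a fractional $\odd(B)$-join and
\[c(B)+c^\top u+2\beta(V\setminus K)\le c^\top x+2\sum_{v\in V}(1-y_v)\beta_v+2\sum_{v\in K}(1-y_v)\beta_v .\]
\end{theorem}

\begin{theorem}[{Alimi \cite[Theorem 6.1 and Section 6.2]{Ali26}}]\label{thm:join}
Let $T\subseteq V$ have even size, and let $\ell\in\mathbb{Q}_+^E$. Let $\Rscr$ be a laminar family of subsets of $V\setminus T$, each inducing a connected subgraph of $(V,\{e:\ell(e)=0\})$, and let $\lambda\in\mathbb{Q}_+^{\Rscr}$. Define
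\[\Phi(z):=\ell^\top z+\sum_{W\in\Rscr}\lambda_W\max\{0,\,z(\delta(W))-2\}.\]
One can find in polynomial time a $T$-join $J$ that is a forest and satisfies $\Phi(\chi_J)\le\Phi(z)$ for every fractional $T$-join $z$.
\end{theorem}

\medskip\noindent
{\bf What Christofides' algorithm gives}

\smallskip
We end the preliminaries with the most natural attempt. Let $M'$ be the smallest subtree of $M$ containing $H$, and let $J$ be a shortest $\odd(M')$-join, chosen to be a forest. Then $M'+J$ is connected and Eulerian, so $M+J$ is a network. The following statement is not used later. Mixing the tree into the fractional join, as in its proof, is an idea of An, Kleinberg and Shmoys \cite{AKS15}.

\medskip\noindent
{\bf Proposition}: {\em We have $c(M+J)\le\frac85\opt$, and the constant $\frac85$ is best possible.}

\smallskip
\prove Write a shortest network as $X+Z$, where $(U,X)$ is the core. Every cut either separates two vertices of $U$ or contains an edge of $Z$. So $\frac12\chi_X+\chi_Z$ is a fractional $\odd(M')$-join.

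Another one is $\frac13(\chi_X+\chi_{M'})$. Indeed, the cuts to be checked contain an odd number of edges of $M'$. If this number is $1$, then the cut separates two vertices of $H$ and contains at least two edges of $X$. Since $c(M')\le c(M)\le\opt=c(X)+c(Z)$, we get
\[c(J)\le\frac25\Big(\frac{c(X)}2+c(Z)\Big)+\frac35\cdot\frac{2c(X)+c(Z)}3=\frac35\,\opt .\]

For the lower bound, let $H$ be the vertex set of a circuit $v_0v_1\dots v_{4m+1}$. For $i=1,\dots,m$ add a vertex $w_i$ adjacent to $v_{4i-4}$, $v_{4i-2}$ and $v_{4i}$, and give all these edges length $1$. Then $\opt\le 5m+2$. The $3m$ edges at the $w_i$ and the $2m+1$ edges $v_{2j}v_{2j+1}$ form a minimum spanning tree $M=M'$. The $3m+1$ vertices $w_i$ and $v_{2j+1}$ have odd degree in it and are pairwise nonadjacent. Hence $c(J)\ge 3m+1$ and $c(M+J)\ge 8m+2$.
\qed

In this example the tree branches at vertices that should not be in the core at all. A better algorithm has to choose its tree differently.

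\section{Results}\label{sec:results}

In this section we choose the solution of the relaxation that will be rounded, state the algorithm and the main theorem, and prove the key lemma.

Let $\eta>0$ be a small rational number, to be specified at the end of Section~\ref{sec:proof}. Add to the relaxation the constraints
\begin{equation}\label{eq:eta}
x(rv)\ge\eta\qquad\text{for all } v\ne r .
\end{equation}
Their only role is to break ties between minimum cuts. {\em Among the optimal solutions of this program, fix $(x,h)$ so that $\sum_{W\in\Kscr}h_W$ is maximum.} It is found by solving two linear programs. Put
\[L:=c^\top x,\qquad P:=\sum_{W\in\Kscr}p_W(1-h_W).\]
Any solution of the original relaxation satisfies (\ref{eq:eta}) after we add $\eta$ on each edge at $r$. Therefore
\begin{equation}\label{eq:LP}
L+P\le\lp+\eta\,c(\delta(\{r\})).
\end{equation}

Define $y_v:=1$ for $v\in H$, and $y_v:=h_{\{v\}}$ for $v\notin H$. By (\ref{eq:H}) and (\ref{eq:W}), $(x,y)$ is a fractional core. In each cluster $W$ choose a vertex with the largest value of $y$, and call it the {\em leader} of $W$. The {\em penalty} $\pi_v$ of a vertex $v$ is the sum of the prices of the clusters led by $v$. In particular $\pi_v=0$ for $v\in H$.

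\medskip\noindent
{\bf Algorithm}: Input $(G,H,c)$ and an $\alpha$-subroutine.
\begin{enumerate}
\item Compute the clusters, the solution $(x,h)$ and the penalties $\pi$.
\item Find the tree $(K,B)$ of Theorem~\ref{thm:tree} for the budgets $\beta_r:=0$, $\beta_v:=L+P+1$ for $v\in H\setminus\{r\}$, and $\beta_v:=\pi_v/4$ for $v\notin H$.
\item Find the join $J$ of Theorem~\ref{thm:join} for $T:=\odd(B)$ and
\[\Rscr:=\{W\in\Kscr:W\cap K=\emptyset\},\qquad\lambda_W:=\frac{p_W}2,\qquad\ell(e):=c(e)-\sum_{W\in\Rscr,\,e\in\delta(W)}\lambda_W .\]
\item Find a shortest attachment $F$ of $K\cup V(J)$, and let $N_1:=B+J+F$.
\item Let $N_2$ be the output of the subroutine on $(G,c)$. Return the shorter of $N_1$ and $N_2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
The algorithm runs in polynomial time, $N_1$ and $N_2$ are networks, and
\[c(N_1)\le\frac32\,\lp,\qquad\min\{c(N_1),c(N_2)\}\le\frac{4\alpha}{2\alpha+1}\,\lp .\]
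\end{theorem}

For $\alpha=3/2-\varepsilon$ the last factor is $3/2-\varepsilon/(4-2\varepsilon)\le 3/2-\varepsilon/4$. So the subroutine of \cite{KKO23} gives:

\begin{corollary}\label{cor:main}
The low-connectivity problem has a deterministic polynomial algorithm with approximation ratio $3/2-10^{-37}$.
\end{corollary}

The algorithm hands the whole price of a cluster to one vertex, and at first sight this loses much. Suppose that $W=\{v,w\}$, and that $x$ carries one unit of flow from the root to $v$ and, along different edges, one unit to $w$. Then $y_v=y_w=1/2$, whereas $h_W=1$. The relaxation pays nothing for $W$, but its leader is charged $p_W/2$, which may be arbitrarily large compared to $c(vw)$.

Now raise $x(vw)$ by $1$. This costs $c(vw)$. It allows both $y_v$ and $y_w$ to rise to $1$, which saves exactly $c(vw)$. The next lemma shows that such a free improvement is available whenever a cluster is visited more than its leader.

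\begin{lemma}\label{lem:leader}
For every cluster $W$ we have $h_W=\max_{v\in W}y_v$. Consequently $P=\sum_{v\in V}\pi_v(1-y_v)$.
\end{lemma}

\prove Write $f(S):=x(\delta(S))$. For $\emptyset\ne C\subseteq V\setminus\{r\}$ let
\[\mu(C):=\min\{f(S):\ C\subseteq S\subseteq V\setminus\{r\}\},\]
and call the sets attaining this minimum {\em $C$-tight}. Raising a variable $h_C$ does not increase (\ref{eq:obj}). So the choice of $(x,h)$ implies
\[h_C=\min\{1,\mu(C)/2\}\qquad\text{for all }C\in\Kscr .\]
Since $\mu$ is monotone, $h_W\ge\max_{v\in W}y_v$ for every cluster $W$.

Suppose that the inequality is strict for some $W$, and take an inclusionwise minimal such $W$. Let $v$ be its leader and $m:=y_v$. Then $m<1$, $\mu(\{v\})=2m$ and $\mu(W)>2m$. By the minimality of $W$,
\begin{equation}\label{eq:small}
h_C\le m<1\quad\text{and hence}\quad\mu(C)\le 2m\qquad\text{for all clusters } C\subsetneq W .
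\end{equation}

By submodularity of $f$, the union of two $\{v\}$-tight sets is $\{v\}$-tight. Let $S$ be the largest $\{v\}$-tight set. It meets $W$, but it does not contain $W$, because $f(S)=2m<\mu(W)$. So some edge of $M$ inside $W$ belongs to $\delta(S)$. Let $e=ab$, with $a\in S$ and $b\notin S$, be the first such edge chosen by Kruskal's algorithm.

The edge $e$ merges two clusters $W_a\ni a$ and $W_b\ni b$, both proper subsets of $W$. They are spanned by earlier edges of $M$ inside $W$, and these are not in $\delta(S)$. Thus $W_a\subseteq S$ and $W_b\cap S=\emptyset$. The clusters $C$ with $e\in\delta(C)$ are those with $a\in C\subseteq W_a$ and those with $b\in C\subseteq W_b$. We show:
\begin{equation}\label{eq:cross}
\text{if $C$ is a cluster with $e\in\delta(C)$, and $Y$ is $C$-tight, then $e\in\delta(Y)$.}
\end{equation}

First let $a\in C\subseteq W_a$. Then $C\subseteq S\cap Y$, so $f(S\cap Y)\ge f(Y)$, and submodularity gives $f(S\cup Y)\le f(S)$. Hence $S\cup Y$ is $\{v\}$-tight, that is, $Y\subseteq S$. So $a\in Y$ and $b\notin Y$.

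Next let $b\in C\subseteq W_b$. If $v\in Y$, then $Y$ is $\{v\}$-tight, since $f(Y)\le 2m$ by (\ref{eq:small}). This is impossible, because $b\in Y\setminus S$. Therefore $v\in S\setminus Y$. We also have $C\subseteq Y\setminus S$, so
\[f(S\setminus Y)\ge f(S),\qquad f(Y\setminus S)\ge f(Y).\]
On the other hand, if $D$ is the set of edges between $S\cap Y$ and $V\setminus(S\cup Y)$, then
\[f(S)+f(Y)=f(S\setminus Y)+f(Y\setminus S)+2x(D).\]
It follows that $x(D)=0$. If $a\in Y$, then $ar\in D$, contradicting (\ref{eq:eta}). So $b\in Y$ and $a\notin Y$, and (\ref{eq:cross}) is proved.

Now raise $x(e)$ by $\theta>0$, and raise $h_C$ by $\theta/2$ for every cluster $C$ with $e\in\delta(C)$. For small $\theta$ this solution is feasible. Indeed, the bounds $h_C\le 1$ hold by (\ref{eq:small}), the constraints (\ref{eq:W}) for $C$ and the $C$-tight sets hold by (\ref{eq:cross}), and the other constraints (\ref{eq:W}) for $C$ had positive slack. By Lemma~\ref{lem:kruskal}(b), the objective (\ref{eq:obj}) changes by
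\[\theta\,c(e)-\frac\theta2\sum_{C\in\Kscr,\,e\in\delta(C)}p_C=0 .\]
But $\sum_C h_C$ has increased, since $h_{\{a\}}$ has. This contradicts the choice of $(x,h)$.

The formula for $P$ follows by grouping the clusters according to their leaders.
\qed

\section{Proof}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. The first network will cost at most $\frac32L+P$, so it is good when the attachments carry a noticeable part of the value of the relaxation. If they do not, then protecting all of $V$ is hardly more expensive than protecting $H$, and the second network is good. Balancing a primal-dual solution against a call to a TSP algorithm is also how \cite{Ali26} gets below $3/2$. We start with the second network.

\begin{lemma}\label{lem:second}
$\sub\le L+2P$.
\end{lemma}

\prove For $0<\tau\le 1$ let $U_\tau:=\{v:y_v\ge\tau\}\supseteq H$, and let $F_\tau$ be a shortest attachment of $U_\tau$. We choose the same attachment for equal sets $U_\tau$, and put $g:=\int_0^1\chi_{F_\tau}\,d\tau$. By Lemma~\ref{lem:leader}, a cluster $W$ is disjoint from $U_\tau$ if and only if $\tau>h_W$. Lemma~\ref{lem:kruskal}(a) then gives $c^\top g=P$.

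Let $\emptyset\ne S\subseteq V\setminus\{r\}$ and $m:=\max_{v\in S}y_v$. Then $x(\delta(S))\ge 2m$. For $\tau>m$ the set $S$ is disjoint from $U_\tau$, so $F_\tau$ has an edge in $\delta(S)$. Thus $g(\delta(S))\ge 1-m$, and $x+2g$ has value at least $2$ on every cut.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:main}}: We bound the tree, then the join together with the attachment, and then add the two bounds.

\medskip\noindent
{\bf Claim 1}: We have $H\subseteq K$, and there is a fractional $\odd(B)$-join $z\ge x/2$ with
\[c(B)+c^\top z\le\frac32L+\sum_{v\in K}\pi_v(1-y_v)-\frac12\sum_{v\notin K}\pi_vy_v .\]

Apply Theorem~\ref{thm:tree} to $(x,y)$. Since $y_v=1$ on $H$, it gives
\[c(B)+c^\top u+2\beta(V\setminus K)\le L+\sum_{v\in K}\pi_v(1-y_v)+\frac12\sum_{v\notin K}\pi_v(1-y_v).\]
By Lemma~\ref{lem:leader} the right-hand side is at most $L+P$. So no vertex of budget $L+P+1$ lies outside $K$, that is, $H\subseteq K$. Therefore $2\beta(V\setminus K)=\frac12\sum_{v\notin K}\pi_v$. Subtracting this and adding $L/2$, we obtain the claim for $z:=x/2+u$.

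\medskip\noindent
{\bf Claim 2}: The data of Step~3 satisfy the hypotheses of Theorem~\ref{thm:join}, and $N_1$ is a network.

\medskip
The family $\Rscr$ is laminar, and its members are disjoint from $K\supseteq\odd(B)$. By Lemma~\ref{lem:kruskal}(b), $\ell\ge 0$. Let $e\in M$ lie inside some $W\in\Rscr$. Every cluster $C$ with $e\in\delta(C)$ is a subset of $W$, and so belongs to $\Rscr$. The equality in Lemma~\ref{lem:kruskal}(b) now gives $\ell(e)=0$. These edges span $W$, as required.

Each component of the forest $J$ that has an edge has a leaf, and this leaf lies in $\odd(B)\subseteq K$. Hence $B+J$ is a connected Eulerian multigraph on $K\cup V(J)\supseteq H$. It is $2$-edge-connected, and adding the attachment $F$ gives a network.

\medskip\noindent
{\bf Claim 3}: $\displaystyle c(J)+c(F)\le c^\top z+\sum_{v\notin K}\pi_v\Big(1-\frac{y_v}2\Big)$.

\medskip
With the data of Step~3, the function of Theorem~\ref{thm:join} can be written as
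\[\Phi(w)=c^\top w-\sum_{W\in\Rscr}\frac{p_W}2\min\{2,\,w(\delta(W))\}\qquad(w\in\mathbb{R}_+^E).\]
Let $\Rscr'$ be the family of those $W\in\Rscr$ for which $J\cap\delta(W)\ne\emptyset$. The size of this intersection is even, because $W\cap\odd(J)=\emptyset$. Therefore $c(J)=\Phi(\chi_J)+\sum_{W\in\Rscr'}p_W$.

A cluster disjoint from $K\cup V(J)$ belongs to $\Rscr\setminus\Rscr'$. So $c(F)\le\sum_{W\in\Rscr\setminus\Rscr'}p_W$ by Lemma~\ref{lem:kruskal}(a). Furthermore, $z(\delta(W))\ge x(\delta(W))/2\ge h_W$ for every cluster $W$. Together with $\Phi(\chi_J)\le\Phi(z)$ this yields
\[c(J)+c(F)\le\Phi(z)+\sum_{W\in\Rscr}p_W\le c^\top z+\sum_{W\in\Rscr}p_W\Big(1-\frac{h_W}2\Big).\]
The leader $v$ of a cluster $W\in\Rscr$ lies outside $K$, and $h_W=y_v$ by Lemma~\ref{lem:leader}. Grouping the last sum by leaders proves the claim.

\medskip
Adding Claims 1 and 3, and using Lemma~\ref{lem:leader} once more, we get
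\[c(N_1)\le\frac32L+\sum_{v\in V}\pi_v(1-y_v)=\frac32L+P\le\frac32(L+P).\]
The multigraph $N_2$ is clearly a network, and $c(N_2)\le\alpha(L+2P)$ by Lemma~\ref{lem:second}. The shorter of the two networks has length at most
\[\frac{2\alpha}{2\alpha+1}\Big(\frac32L+P\Big)+\frac1{2\alpha+1}\,\alpha(L+2P)=\frac{4\alpha}{2\alpha+1}(L+P).\]

It remains to choose $\eta$. Let $\rho$ be either of the factors $3/2$ and $4\alpha/(2\alpha+1)$, so that $\rho\le 3/2$. The value $\lp$ is attained at a vertex of a polyhedron whose defining inequalities have coefficients in $\{0,\pm1,\pm2\}$, and the objective has integer coefficients. By Cramer's rule we can compute an integer $\Delta$ of polynomial encoding length such that, for both factors, $\rho\cdot\lp$ is a rational number with denominator at most $\Delta$. Take
\[\eta:=\frac1{2\Delta\,(1+c(\delta(\{r\})))} .\]
Then (\ref{eq:LP}) gives $\rho(L+P)<\rho\cdot\lp+1/\Delta$. The length of a network is an integer, and an integer smaller than $\rho\cdot\lp+1/\Delta$ is at most $\rho\cdot\lp$. This proves both bounds. All numbers in the algorithm have polynomial encoding length, and each of its steps takes polynomial time.
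\qed

\section{Connections}

We conclude with the relation to the prize-collecting TSP, with some variants, and with what remains open.

\medskip\noindent
{\bf 5.1} Steps 2--4 follow the pattern of Alimi's algorithm \cite{Ali26}: a tree, a join that is rewarded for detours, and a forest. There the penalties are part of the input, the rewarded sets come from a second primal-dual growth, and the forest must be doubled. Here the rewarded sets are Kruskal's clusters and the forest is bought once. This is why the budgets $\pi_v/4$ suffice in place of his $3\pi_v/8$, and why $P$ appears with the factor $1$ in our bound on $c(N_1)$.

The penalties themselves are the product of Lemma~\ref{lem:leader}. Letting $\eta$ tend to $0$, the lemma shows that $\lp$ is the infimum of
\[c^\top x+\int_0^1\kappa(\{v:y_v\ge\tau\})\,d\tau\]
over all fractional cores with $y=1$ on $H$. (Such a core gives a solution of the relaxation of the same value, by $h_W:=\max_{v\in W}y_v$.) This function is concave in $y$, and yet its infimum is the value of a tractable linear program. The reason is the equality in Lemma~\ref{lem:kruskal}(b), which holds because core and attachment are measured by the same lengths.

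\medskip\noindent
{\bf 5.2} For metric lengths on a complete graph, Corollary~\ref{cor:main} also holds if parallel edges are forbidden. It holds even if the two paths between vertices of $H$ must be internally vertex-disjoint, or if the network must consist of one circuit through $H$ with trees attached to it.

Indeed, each of these versions has optimum at least $\opt$. Let $|H|\ge 3$. An Euler tour of $B+J$ can be shortcut to a circuit on $K\cup V(J)$, and $F$ can be taken to be a spanning tree of $G/(K\cup V(J))$. The result is feasible in every version, and so is the Hamiltonian circuit found by \cite{KKO23}. If $|H|=2$, the core of an optimal solution without parallel edges contains a third vertex, and $\lp$ remains a lower bound when this vertex is added to $H$. We try all choices for it.

\medskip\noindent
{\bf 5.3} The case $H=V$ shows that no ratio for the low-connectivity problem can be better than the best one for $2$-edge-connected spanning multigraphs. Theorem~\ref{thm:main} gives a converse with some loss: for instance, a $4/3$-subroutine would give the ratio $16/11$. Can $4\alpha/(2\alpha+1)$ be replaced by $\alpha$?

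Our proof does not cover optional vertices, which need not be connected at all, since the attachment is then a Steiner tree and Lemma~\ref{lem:kruskal} fails. Nor does it cover several sets $H_1,\dots,H_q$, each to be $2$-edge-connected within one connected network. Is the ratio $3/2$ still attainable in these two cases?

\end{document}
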